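# Optimal Hamiltonian Simulation and the Discrete Painlevé II Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The smallest diamond norm error with which $n\ge t$ queries to a block-encoding of $H$ can simulate $e^{-itH}$ is shown to be the Bessel tail $\sum_{k>n}J_k(t)$, up to a constant factor and two queries. This gives the query complexity of Hamiltonian simulation with sharp leading and subleading terms. More generally, no algorithm for a continuous unitary function of $H$ beats quantum signal processing by more than two queries. We also construct asymptotically optimal circuits from a solution of the discrete Painlevé II equation. Its Lax pair shows that their angles can be computed stably in $O(n)$ arithmetic operations.

## 1 Introduction

Let $H$ be a Hermitian matrix on $\mathbb C^d$ with $\|H\|\le1$. Let $U$ be a *block-encoding* of $H$, that is, a unitary on $\mathbb C^a\otimes\mathbb C^d$ with $(\langle0|\otimes I)U(|0\rangle\otimes I)=H$. A *query* is one application of $U\oplus U^*\oplus I$, the summand being selected by a control register.

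An $n$-query algorithm adjoins a workspace to its input, applies $n$ queries separated by unitaries independent of $U$, and discards the workspace. Measurements and random choices are included by purification. The result is a channel $\mathcal A_U$ on $\mathbb C^d$. For a continuous function $F\colon[-1,1]\to S^1$, the optimal error is
$$
E_n(F):=\sup_{d,a}\ \inf_{\mathcal A}\ \sup_U\ \tfrac12\big\|\mathcal A_U-F(H)(\cdot)F(H)^*\big\|_\diamond .
$$
*Hamiltonian simulation* is the case $F_t(x)=e^{-itx}$, $t>0$. Its query complexity is
$$
Q(t,\varepsilon):=\min\{n\colon E_n(F_t)\le\varepsilon\}.
$$

Throughout, $z=e^{i\theta}$, $\lambda=\log(1/\varepsilon)$, and $\int$ denotes the normalized integral over $S^1$. To $F$ we associate the symbol $f(z):=F(-\sin\theta)$. For $F_t$, the symbol and the tail of its Fourier series are
$$
f(z)=e^{it\sin\theta}=\sum_{k\in\mathbb Z}J_k(t)z^k,\qquad \tau_n(t):=\sum_{k>n}J_k(t). \tag{1.1}
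$$

The quantum signal processing (QSP) algorithm of Low and Chuang [14, 15] implements a truncation of (1.1). Together with the lower bounds of [5, 10], it gives $Q=\Theta\big(t+\lambda/\log(e+\lambda/t)\big)$ for $t\ge1$.

The constant hidden in the upper bound has since been reduced several times. Berry, Motlagh, Pantaleoni and Wiebe [6] showed that a truncation of degree $n$ costs only $n+2$ queries. Babbush, Berry and Neven [2] estimated the required degree as $t+\frac12(3\lambda)^{2/3}t^{1/3}$, and Pocrnic and Motlagh [22] recently proved explicit bounds of this form.

These results concern one family of circuits. To our knowledge, no matching lower bound has been proved for general algorithms. The bounds in [5, 10], and those in [17, 23] for related models, leave a constant factor undetermined. The relation between QSP and the adversary bound is studied in [13].

Our first result closes this gap. A Laurent polynomial is said to have degree at most $n$ if it contains only the powers $z^k$ with $|k|\le n$. For a vector-valued Laurent polynomial $g$, put
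$$
e(g):=\sup\Big\{\Big|\int wf\Big|^2-\Big|\int wg\Big|^2\colon\ w\in C(S^1),\ \int|w|\le1\Big\}. \tag{1.2}
$$
Let $e_n(F)$ be the minimum of $e(g)$ over all $g$ of degree at most $n$ with $|g|\le1$ on $S^1$. The coefficients of $g$ span at most $2n+1$ dimensions, so the minimum exists by compactness.

**Theorem 1.1.** *For every continuous $F\colon[-1,1]\to S^1$ and every $n\ge0$,*
$$
E_{n+2}(F)\le e_n(F)\le E_n(F). \tag{1.3}
$$
*The first inequality is achieved by a QSP circuit. The second holds already for diagonal $H$ and self-inverse $U$. Moreover, for every $t>0$ and every integer $n\ge t$,*
$$
\tfrac18\tau_n(t)\le e_n(F_t)\le8\tau_n(t). \tag{1.4}
$$

**Corollary 1.2.** *Let $\alpha>0$ solve $t(\alpha\cosh\alpha-\sinh\alpha)=\lambda$. There is an absolute constant $\varepsilon_0>0$ such that, uniformly in $t>0$ and $0<\varepsilon\le\varepsilon_0$,*
$$
Q(t,\varepsilon)=t\cosh\alpha-\frac{\log\lambda}{2\alpha}+O\Big(1+\frac1\alpha\Big). \tag{1.5}
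$$

The new part of (1.5) is the lower bound. The upper bound can also be extracted from [6] and the Bessel estimates of [22].

To run a QSP circuit one must also know its rotation angles, and finding them was an obstacle in early implementations [7]. The existing methods first complete the target polynomial to a unitary matrix, and then factor that matrix [11, 18]. The second step is an inverse nonlinear Fourier transform [1]. The fastest algorithms we know of use $O(n\log^2n)$ operations [19, 21], and the existence of a stable linear-time algorithm is raised as an open question in [19]. Explicit angles have been found for odd monomials [12] and for some classical families of orthogonal polynomials [4].

Our second result gives explicit angles and a stable linear-time algorithm for Hamiltonian simulation, with no completion step. The angles come from the discrete Painlevé II equation
$$
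(x_{k+1}+x_{k-1})\big(1+x_k^2\big)=\frac{2k}{t}\,x_k. \tag{1.6}
$$
Given an integer $n\ge t$, put $K:=4(n+1)$ and define
$$
v_{K+1}=0,\qquad v_K=1,\qquad v_{k-1}=\frac{2k}{t}v_k-v_{k+1},\qquad S:=\sum_{k=n+1}^Kv_k. \tag{1.7}
$$
We also write
$$
R(\phi):=\begin{pmatrix}\cos\phi&\sin\phi\\-\sin\phi&\cos\phi\end{pmatrix},\qquad Z:=\begin{pmatrix}z&0\\0&1\end{pmatrix}.
$$

**Theorem 1.3.** *Let $n\ge t>0$ and $\tau_n(t)\le\varepsilon\le1/400$. Solve (1.6) downwards from $x_{K+1}=0$, $x_K=\sqrt\varepsilon/S$. Set $\phi_k=\arctan x_k$ and $\phi_{-k}=(-1)^k\phi_k$ for $k\ge0$. Then*
$$
b(z):=z^{-n}\langle0|R(\phi_{-n})\,Z\,R(\phi_{-n+1})\,Z\cdots Z\,R(\phi_n)|1\rangle \tag{1.8}
$$
*satisfies, for one choice of sign,*
$$
\max_\theta\big|b(e^{i\theta})\mp e^{it\sin\theta}\big|\le150\varepsilon. \tag{1.9}
$$
*The corresponding circuit makes $n+2$ queries and simulates $e^{-itH}$ with error at most $300\varepsilon$. The same conclusions hold if the angles are computed in floating point arithmetic with unit roundoff at most $t\varepsilon/(2000K^5)$.*

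The computation takes $O(n)$ arithmetic operations, one square root and $n+1$ arctangents. For $t\ge\varepsilon$, it uses $O(\log(n/\varepsilon))$ bits of precision; for $t<\varepsilon$, no query is needed. By Theorem 1.1, no $n$-query algorithm has error below $\tau_n(t)/8$, and the circuits of Theorem 1.3 attain the query count (1.5).

**Remark 1.4.** In [10, 22], the error is measured by the operator norm distance $\delta$ between $e^{-itH}$ and a block of the circuit. By formula (3.2) below, such a circuit has error at most $2\delta$ in our sense. Hence (1.5) also holds for that notion of error.

**Remark 1.5.** We count queries in the worst case. Randomization can reduce their average number [16], and we make no claim about that quantity. The lower bound uses Hamiltonians of large dimension, as the definition of $E_n$ allows. The question of [19] is answered here for Hamiltonian simulation only, not for arbitrary polynomials. The numerical constants have not been optimized.

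**Limiting regimes.** For $\lambda\le t$, we have $\alpha=(3\lambda/t)^{1/3}\big(1+O((\lambda/t)^{2/3})\big)$, so (1.5) gives
$$
Q(t,\varepsilon)=t+\tfrac12(3\lambda)^{2/3}t^{1/3}\Big(1+O\Big(\Big(\frac\lambda t\Big)^{2/3}+\frac{\log\lambda}{\lambda}\Big)\Big).
$$
Thus both terms in the estimate of [2, 22] are optimal when $1\ll\lambda\ll t$. For $\lambda\ge t$, the parameter $\alpha$ is bounded below, and (1.5) determines $Q$ up to an absolute additive constant.

**Method and plan of the paper.** In Section 2, we use the Lax pair of (1.6) to derive a differential equation in $\theta$ for a product of the form (1.8). This determines the product up to one unknown angle, which is then fixed by the fact that $b$ has degree at most $n$.

In Section 3, we turn Laurent polynomials into circuits and prove the lower bound. The latter refines the polynomial method [3]. The output state of an $n$-query algorithm has degree $2n$ in the entries of $U$, and averaging over many independent eigenvalues recovers the degree $n$. Appendix A contains the asymptotic computation leading to (1.5).

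## 2 The angles: a discrete Painlevé II Lax pair

In this section we prove (1.9), with rounding errors included. We fix $n\ge t>0$ and put $N=n+1$ and $J_k=J_k(t)$.

### 2.1 The linearized equation

The linear part of (1.6) is the Bessel recurrence, and (1.7) is Miller's backward scheme for it.

**Lemma 2.1.**

1. *The ratios $v_k/v_{k-1}$ for $N\le k\le K+1$, and the ratios $J_k/J_{k-1}$ for $k\ge N$, are nonincreasing in $k$ and lie in $[0,t/(2k-t)]$. In particular, they are at most $t/k\le1$.*
2. *If $\varepsilon\ge\tau_n(t)$, then $\sqrt\varepsilon\,S\ge20t$.*

*Proof.* The ratios $q_k=v_k/v_{k-1}$ satisfy $q_{K+1}=0$ and $q_k=(2k/t-q_{k+1})^{-1}$. Downward induction gives $q_{k+1}\le q_k\le t/(2k-t)$, for any starting index $K$. We have $J_k>0$ for $k\ge t$, and $J_k/J_{k-1}$ is the limit of $q_k$ as $K\to\infty$ [20, (10.21.3), (10.10.1)]. This proves the first part.

For $k>N$, the recurrence and the first part give
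$$
\frac{J_k}{J_{k-1}}\le\Big(\frac{2k}t-\frac tk\Big)^{-1}\le\frac t{2k}\,e^{t^2/k^2}.
$$
Since $k!\,(2/t)^kJ_k\to1$ as $k\to\infty$, we obtain
$$
\varepsilon\ge J_N\ge\frac{(t/2)^N}{N!}e^{-t^2/N}\ge\Big(\frac t{2eN}\Big)^N.
$$
On the other hand, splitting the range $N<k\le4N$ into three equal parts,
$$
S\ge v_N\ge\prod_{k=N+1}^{4N}\frac{2k-N}{t}\ge15^N\Big(\frac Nt\Big)^{3N}.
$$
Therefore $\sqrt\varepsilon\,S\ge(15/\sqrt{2e})^N\ge20N$, because $N\ge2$. ∎

The next lemma provides a test function that annihilates all Laurent polynomials of degree at most $n$. It is of the type used in Nehari's theorem.

**Lemma 2.2.** *Let $(c_k)_{k>n}$ be a nonzero summable sequence with $c_{k+1}=q_{k+1}c_k$, where $c_k\ge0$ and the $q_k\ge0$ are nonincreasing. There is a polynomial $h=\sum_{k>n}h_kz^k$ such that*
$$
0\le h_k\le1,\qquad\int|h|=1,\qquad\sum_{k>n}h_kc_k\ge\frac14\sum_{k>n}c_k.
$$

*Proof.* Put $T_j=\sum_{k>n+j}c_k$ and normalize $T_0=1$. If $T_j>0$, then $T_{j+m}/T_j$ is the average over $k>n+j$, with weights $c_k$, of the nonincreasing sequence $q_{k+1}\cdots q_{k+m}$. Hence $T_{j+m}\le T_jT_m$.

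Let $m$ be the least integer with $T_m\le\frac12$, and take $h=m^{-1}z^{n+1}(1+z+\dots+z^{m-1})^2$. The first two properties are immediate. Finally,
$$
\sum_{k>n}h_kc_k=\frac1m\sum_{j=0}^{m-1}(T_j-T_{j+m})\ge\frac1m\sum_{j=0}^{m-1}\frac{T_j}2\ge\frac14.\qquad∎
$$

### 2.2 A Lax pair with remainder

Given any real sequence $(x_k)$, set $\phi_k=\arctan x_k$ and
$$
L_k:=Z^kR(\phi_k)Z^{-k}=\frac1{\sqrt{1+x_k^2}}\begin{pmatrix}1&x_kz^k\\-x_kz^{-k}&1\end{pmatrix},\qquad
A_k:=\begin{pmatrix}D_k&B_k\\\overline{B_k}&-D_k\end{pmatrix},
$$
where
$$
D_k:=\frac t2(\cos\theta+x_{k-1}x_k),\qquad B_k:=\frac t2\big(x_{k-1}z^k-x_kz^{k-1}\big).
$$

This is the $SU(2)$ counterpart of the Lax pair for discrete Painlevé II given by Cresswell and Joshi [9], and derived from orthogonal polynomials on the unit circle by Chouteau and Tarricone [8]. The equation in [8] becomes (1.6) under $x_k\mapsto ix_k$, $\theta_1=-t/2$. We need the compatibility condition for sequences that are not exact solutions, so we introduce the residual
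$$
\rho_k:=kx_k-\frac t2\big(1+x_k^2\big)(x_{k+1}+x_{k-1}).
$$

**Proposition 2.3.** *For every real sequence $(x_k)$,*
$$
\partial_\theta L_k=iA_kL_k-iL_kA_{k+1}+\frac{i\rho_k}{\sqrt{1+x_k^2}}\begin{pmatrix}0&z^k\\z^{-k}&0\end{pmatrix}. \tag{2.1}
$$

*Proof.* Every term has the form $\left(\begin{smallmatrix}p&q\\-\bar q&\bar p\end{smallmatrix}\right)$, so it is enough to check the first row. Put $y=x_kz^k$. After multiplication by $-i\sqrt{1+x_k^2}$, the first row of the left-hand side is $(0,ky)$.

On the right-hand side, the first entry is $D_k-D_{k+1}-B_k\bar y-y\overline{B_{k+1}}$. It vanishes because
$$
B_k\bar y+y\overline{B_{k+1}}=\frac t2\big(x_{k-1}x_k-x_k^2z^{-1}\big)+\frac t2\big(x_k^2z^{-1}-x_kx_{k+1}\big)=D_k-D_{k+1}.
$$
The second entry is
$$
(D_k+D_{k+1})y+B_k-B_{k+1}+\rho_kz^k=\Big(\frac t2\big(1+x_k^2\big)(x_{k+1}+x_{k-1})+\rho_k\Big)z^k=ky.\qquad∎
$$

### 2.3 Approximate solutions of the nonlinear equation

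From now on, $\tau_n(t)\le\varepsilon\le1/400$ and $\kappa:=t\varepsilon/(200K^5)$. We call $x_0,\dots,x_{K+1}$ *admissible* if $x_{K+1}=0$, if $|x_KS/\sqrt\varepsilon-1|\le0.01$, and if for $1\le k\le K$
$$
x_{k-1}+x_{k+1}=\frac{2k}t\frac{x_k}{1+x_k^2}+\delta_k,\qquad|\delta_k|\le\kappa\Big(\frac{2k}t\frac{|x_k|}{1+x_k^2}+|x_{k+1}|\Big). \tag{2.2}
$$
The exact solution in Theorem 1.3 is admissible.

We compare an admissible sequence with the solution $u_k:=x_Kv_k$ of the linear recurrence. Its sum is
$$
s:=\sum_{k=N}^Ku_k=x_KS\in\big[0.99\sqrt\varepsilon,\,1.01\sqrt\varepsilon\big].
$$

**Lemma 2.4.** *An admissible sequence satisfies $|x_k/u_k-1|\le1/200$ for $N\le k\le K$. Consequently, $0.99u_k\le\phi_k\le1.01u_k$ in this range.*

*Proof.* Put $y_k=x_k/u_k$ and $\beta_j=x_{j-1}+x_{j+1}-\frac{2j}tx_j$. The Wronskian $W_j=x_{j-1}u_j-x_ju_{j-1}$ satisfies $W_{K+1}=0$ and $W_j-W_{j+1}=u_j\beta_j$. Hence
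$$
y_{l-1}-y_l=\frac1{u_{l-1}u_l}\sum_{j=l}^Ku_j\beta_j. \tag{2.3}
$$
We argue by downward induction from $y_K=1$. Let $k>N$, and suppose that $|y_j-1|\le1/200$ for $k\le j\le K$. By Lemma 2.1, $u_j$ is nonincreasing and $\frac{2j}tu_j\le2u_{j-1}$. For these $j$, (2.2) therefore gives
$$
|\beta_j|\le\frac{2j}t|x_j|^3+|\delta_j|\le u_{j-1}\big(3u_j^2+4\kappa\big).
$$
We insert this in (2.3), use $u_{j-1}u_j\le u_{l-1}u_l$, and sum over $k\le l\le K$. Since $(j-N)u_j\le\sum_{N\le l<j}u_l$, the result is
$$
|y_{k-1}-1|\le3\sum_{j=N}^K(j-N)u_j^2+4K^2\kappa\le\tfrac32s^2+4K^2\kappa\le2\varepsilon\le\frac1{200}.
$$
The last assertion follows from $0<x_k\le0.051$ and $x(1-x^2/3)\le\arctan x\le x$. ∎

**Remark 2.5.** The floating point computation in Theorem 1.3 produces an admissible sequence. We use the standard model, in which each operation has relative error at most the unit roundoff. One step of the recursion involves at most seven roundings, and the unit roundoff is at most $\kappa/10$, which gives (2.2).

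The proof of Lemma 2.4, without the cubic term, shows that each computed $v_k$ has relative error at most $4K^2\kappa$. Since $S$ is a sum of positive terms, the condition on $x_K$ holds as well.

We extend an admissible sequence by $x_{-k}=(-1)^kx_k$. Then $\rho_0=0$ and $|\rho_{-k}|=|\rho_k|$. For $m\le K$, define
$$
G_m(z):=L_{-m}L_{-m+1}\cdots L_m,\qquad\Theta:=\sum_{|k|\le K}\phi_k.
$$

**Proposition 2.6.** *For an admissible sequence and all $z\in S^1$,*
$$
\|G_K(z)-M(z)\|\le\frac\varepsilon4,\qquad M:=\begin{pmatrix}\cos\Theta&f\sin\Theta\\-\bar f\sin\Theta&\cos\Theta\end{pmatrix}.
$$

*Proof.* By (2.2), $|x_{k-1}|\le(1+\kappa)(k/t+|x_{k+1}|)$. Iterating at most $K/2$ times, and using $x_K\le1$ and $K^2/t\ge32$, we get $|x_k|\le K^2/t$ for all $k$. For $1\le k\le K$, it follows that
$$
\frac{|\rho_k|}{\sqrt{1+x_k^2}}=\frac t2\sqrt{1+x_k^2}\,|\delta_k|\le\kappa\Big(K+\frac{K^4}t\Big)\le\frac{2\kappa K^4}t.
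$$
The sum of these quantities over $|k|\le K$ is thus at most $\varepsilon/50$.

When we differentiate $G_K$ using (2.1), the terms containing the $A_k$ telescope. Since the $L_k$ are unitary,
$$
\|\partial_\theta G_K-iA_{-K}G_K+iG_KA_{K+1}\|\le\varepsilon/50.
$$
Let $\sigma_3=\operatorname{diag}(1,-1)$. As $x_{\pm(K+1)}=0$, each of $A_{-K}$ and $A_{K+1}$ differs from $\frac t2\cos\theta\,\sigma_3$ by a matrix of norm $tx_K/2$. By Lemma 2.1, $tx_K\le1.01\varepsilon/20$.

Consequently, with $\Omega=\exp\big(\frac{it}2\sin\theta\,\sigma_3\big)$,
$$
\big\|\partial_\theta\big(\Omega^{-1}G_K\Omega\big)\big\|\le tx_K+\frac\varepsilon{50}\le\frac\varepsilon{4\pi}.
$$
At $\theta=0$ we have $G_K=R(\Theta)$. We conclude by integrating over $|\theta|\le\pi$, because $\Omega R(\Theta)\Omega^{-1}=M$. ∎

### 2.4 Truncation and the total angle

The function $b$ in (1.8) is the $(1,2)$ entry of $G_n$, and it has degree at most $n$. We now compare $G_n$ with $G_K$ and show that $\cos\Theta$ must be small.

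**Proposition 2.7.** *For an admissible sequence, $|\cos\Theta|\le14\sqrt\varepsilon$ and*
$$
\max_{S^1}|b-\operatorname{sgn}(\sin\Theta)f|\le147\varepsilon.
$$

*Proof.* Write $G_K=G_-G_nG_+$, where $G_-=L_{-K}\cdots L_{-N}$ and $G_+=L_N\cdots L_K$. Put
$$
p_\pm(z):=\sum_{k=N}^K\phi_{\pm k}z^{\pm k},\qquad s':=\sum_{k=N}^K\phi_k\le1.03\sqrt\varepsilon.
$$
Each $L_k$ equals $\exp\left(\phi_k\left(\begin{smallmatrix}0&z^k\\-z^{-k}&0\end{smallmatrix}\right)\right)$, and the matrix multiplying $\phi_k$ is anti-Hermitian of norm one.

In the product $G_-^{-1}MG_+^{-1}$, multiply all the angles occurring in $G_\pm$ by a parameter $r\in[0,1]$. The second derivative in $r$ has norm at most $(2s')^2$. At $r=0$, the $(1,2)$ entry is $f\sin\Theta$, and its first derivative is $-(p_++p_-)\cos\Theta$. Taylor's formula and Proposition 2.6 give
$$
\big|b-f\sin\Theta+(p_++p_-)\cos\Theta\big|\le2s'^2+\frac\varepsilon4\le2.4\varepsilon. \tag{2.4}
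$$

Let $h$ be the polynomial of Lemma 2.2 for the sequence $(u_k)$, extended by zero for $k>K$. Then
$$
\int b\bar h=\int p_-\bar h=0,\qquad0\le\int f\bar h\le\tau_n(t)\le\varepsilon,\qquad\int p_+\bar h\ge\frac{0.99s}4\ge0.245\sqrt\varepsilon.
$$
Testing (2.4) against $h$ yields $0.245\sqrt\varepsilon\,|\cos\Theta|\le3.4\varepsilon$, which proves the first claim.

In particular, $\cos^2\Theta\le196\varepsilon\le0.49$, so that
$$
1-|\sin\Theta|=\frac{\cos^2\Theta}{1+|\sin\Theta|}\le\frac{196\varepsilon}{1.7}\le115.3\varepsilon.
$$
Also $|(p_++p_-)\cos\Theta|\le2s'\cdot14\sqrt\varepsilon\le28.9\varepsilon$. Inserting both bounds in (2.4) proves the second claim. ∎

Rounding the $2n+1$ angles themselves changes $b$ by less than $\varepsilon$. Hence (1.9) holds in exact and in floating point arithmetic.

**Example 2.8.** Take $n=1$ and $\varepsilon=\tau_1(t)\sim t^2/8$, and let $t\to0$. Then $x_2\sim t/(2\sqrt2)$, and (1.6) gives $x_1\to\sqrt2$ and $x_0\sim2\sqrt2/(3t)$. The product (1.8) is
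$$
b=\sin\phi_0+\cos\phi_0\sin\phi_1\cos\phi_1\,\big(z-z^{-1}\big)=1+it\sin\theta+O(t^2).
$$
The angles $\phi_0$ and $\phi_1$ are not small, so the nonlinear term in (1.6) matters even for short times.

## 3 From Laurent polynomials to the query complexity

In this section $F$ is arbitrary. We first construct circuits from Laurent polynomials, and then extract a Laurent polynomial from any algorithm.

### 3.1 The circuits

We use the walk operator of [15]. Add one qubit and define
$$
\widetilde U=|0\rangle\langle1|\otimes U+|1\rangle\langle0|\otimes U^*,\qquad\omega=|+\rangle|0\rangle,\qquad P=2\omega\omega^*\otimes I-I,\qquad W=-iP\widetilde U.
$$
Then $\widetilde U^2=I$ and $W^{-1}=i\widetilde UP$. A controlled $W^{\pm1}$ costs one query. So does a controlled choice between $W$ and $W^{-1}$, since both contain the same $\widetilde U$.

The operator $\frac i2(W-W^{-1})=\frac12(P\widetilde U+\widetilde UP)$ maps $\omega\otimes\psi$ to $\omega\otimes H\psi$. Therefore
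$$
f(W)(\omega\otimes\psi)=\omega\otimes F(H)\psi. \tag{3.1}
$$

We also need an elementary formula. If $\eta$ is a unit vector and $\varrho$ is a density matrix, then $\eta\eta^*-\varrho$ has trace zero and at most one positive eigenvalue. Hence
$$
\tfrac12\|\eta\eta^*-\varrho\|_1=\max_{|\chi|=1}\big(|\langle\chi,\eta\rangle|^2-\langle\chi,\varrho\chi\rangle\big). \tag{3.2}
$$

The idea of halving the cost by choosing between $W$ and $W^{-1}$ is due to [6]. The following version uses one more qubit and keeps the given rotations unchanged.

**Lemma 3.1.** *Let $\Pi$ be an orthogonal projection on $\mathbb C^m$, and put $Z=z\Pi+I-\Pi$. Let $R_0,\dots,R_{2n}$ be unitary, let $\xi$ be a unit vector, and let*
$$
g(z)=z^{-n}R_0ZR_1Z\cdots ZR_{2n}\xi. \tag{3.3}
$$
*Then there is an algorithm for $F$ with $n+2$ queries and error at most $e(g)$.*

*Proof.* Adjoin a qubit with Pauli matrix $X$, and write $A\oplus B=A\otimes|0\rangle\langle0|+B\otimes|1\rangle\langle1|$. Put
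$$
\widehat Z=\Pi\otimes zX+(I-\Pi)\otimes I,\qquad C=\Pi\otimes X+(I-\Pi)\otimes I,\qquad Y=I\oplus zI.
$$
When the new qubit is in the state $|+\rangle$, the operator $\widehat Z$ acts as $Z$. Direct multiplication gives
$$
Y^{-1}\widehat ZY=C\big(I\oplus Z^2\big)=\big(Z^2\oplus I\big)C.
$$
Hence, for every unitary $R$ on $\mathbb C^m$,
$$
z^{-1}\widehat Z(R\otimes I)\widehat Z=Y\,C(R\oplus I)\,\big(z^{-1}Z^2\otimes I\big)\,(I\oplus R)C\,Y^{-1}.
$$

Apply this identity to the $n$ consecutive pairs of factors $Z$ in (3.3). Since $Y$ commutes with each $R_j\otimes I$, only the outermost $Y$ and $Y^{-1}$ remain. Now substitute $W$ for $z$. Each factor $z^{-1}Z^2=z\Pi+z^{-1}(I-\Pi)$ costs one query, and so do $Y$ and $Y^{-1}$. With $n+2$ queries we have implemented the channel whose Kraus operators are the components $g_r(W)$.

Apply this channel to $\Psi=\omega\otimes\psi$, where $\psi$ is a pure state of the system and a reference. By (3.2), the trace distance of the output from the pure state $f(W)\Psi$ is
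$$
\max_{|\chi|=1}\Big(|\langle\chi,f(W)\Psi\rangle|^2-\sum_r|\langle\chi,g_r(W)\Psi\rangle|^2\Big).
$$
The inner products are integrals against a spectral measure of $W$ of total variation at most one. Approximating that measure by its Fejér means bounds the maximum by $e(g)$. We conclude by (3.1), since discarding the ancillas does not increase the trace distance. ∎

**Proposition 3.2.** $E_{n+2}(F)\le e_n(F)$.

*Proof.* We use the standard completion and factorization of QSP [11, 18]. Let $g$ be a minimizer, with values in $\mathbb C^{2n+1}$. By the Fejér–Riesz theorem, $1-|g|^2=|q|^2$ on $S^1$ for a polynomial $q$ of degree at most $2n$. Appending the component $z^{-n}q$ does not increase $e(g)$, so we may assume $|g|=1$.

Let $p=\sum_{k=0}^Dp_kz^k$ have norm one on $S^1$, with $D\ge1$. Then $p_0\perp p_D$. Take $\Pi=|0\rangle\langle0|$, and choose a unitary $R$ with $R^{-1}p_D\in\operatorname{ran}\Pi$ and $R^{-1}p_0\in\ker\Pi$. Then $Z^{-1}R^{-1}p$ is a polynomial of degree at most $D-1$.

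Starting from $p=z^ng$ and repeating this step $2n$ times, we obtain (3.3). Lemma 3.1 now applies. ∎

### 3.2 Reduction of an arbitrary algorithm to one variable

**Proposition 3.3.** $e_n(F)\le E_n(F)$.

*Proof.* For $\theta_1,\dots,\theta_d\in\mathbb R/2\pi\mathbb Z$, consider
$$
H=\operatorname{diag}(-\sin\theta_j),\qquad H'=\operatorname{diag}(\cos\theta_j),\qquad U=\begin{pmatrix}H&H'\\H'&-H\end{pmatrix}.
$$
Fix an $n$-query algorithm whose error on these oracles is at most $\epsilon_d:=E_n(F)+1/d$. Before the workspace $\mathcal K$ is discarded, it is an isometry $V\colon\mathbb C^d\to\mathbb C^d\otimes\mathcal K$. Define
$$
g_j(\theta_1,\dots,\theta_d):=(\langle j|\otimes I)V|j\rangle\in\mathcal K.
$$
Then $|g_j|\le1$. Each query has total degree at most one in the variables $e^{\pm i\theta_l}$. So the Fourier series of $g_j$ contains only frequencies $\mathbf k\in\mathbb Z^d$ with $\sum_l|k_l|\le n$.

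Run the algorithm on the first half of the unit vector $\sum_j\psi_j|j\rangle|j\rangle$, and test the output against the unit vector $\sum_j\chi_j|j\rangle|j\rangle$. Put $w_j=\bar\chi_j\psi_j$. The test succeeds with probability $|\sum_jw_jg_j|^2$, while for the ideal channel it succeeds with probability $|\sum_jw_jf(e^{i\theta_j})|^2$. Every vector of $\ell^1$ norm one arises as such a $(w_j)$. By homogeneity, for all $(w_j)\in\mathbb C^d$,
$$
\Big|\sum_jw_jf(e^{i\theta_j})\Big|^2-\Big|\sum_jw_jg_j\Big|^2\le\epsilon_d\Big(\sum_j|w_j|\Big)^2. \tag{3.4}
$$

Now let the $\theta_j$ be independent and uniform. Let $\mathcal H$ be the Hilbert space of square integrable $\mathcal K$-valued functions of $(\theta_1,\dots,\theta_d)$, and define
$$
\Gamma_d(e^{i\theta}):=\frac1d\sum_{j=1}^dg_j\big|_{\theta_j=\theta}\in\mathcal H.
$$
This is an $\mathcal H$-valued Laurent polynomial of degree at most $n$, and $\|\Gamma_d\|_{\mathcal H}\le1$ on $S^1$.

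Fix $w\in C(S^1)$ with $\int|w|\le1$. Let $\mathbb E_j$ denote the average over $\theta_j$ alone, and put $r_j=(I-\mathbb E_j)\big(w(e^{i\theta_j})g_j\big)$. Then
$$
\frac1d\sum_jw(e^{i\theta_j})g_j=\int w\Gamma_d+\frac1d\sum_jr_j.
$$
A frequency $\mathbf k$ occurring in $r_j$ has $k_j\ne0$, and it has at most $n+1$ nonzero entries. Each frequency therefore occurs in at most $n+1$ of the $r_j$. By Parseval's identity and the Cauchy–Schwarz inequality,
$$
\Big\|\frac1d\sum_jr_j\Big\|_{\mathcal H}^2\le\frac{n+1}{d^2}\sum_j\|r_j\|_{\mathcal H}^2\le\frac{n+1}d\|w\|_2^2.
$$

Take $w_j=w(e^{i\theta_j})/d$ in (3.4) and average. Using Jensen's inequality for the first term, we obtain
$$
\Big|\int wf\Big|^2-\bigg(\Big\|\int w\Gamma_d\Big\|_{\mathcal H}+\|w\|_2\sqrt{\frac{n+1}d}\bigg)^2\le\epsilon_d\Big(1+\frac{\|w\|_2^2}d\Big). \tag{3.5}
$$
After an isometry, each $\Gamma_d$ takes values in $\mathbb C^{2n+1}$. Along a subsequence $d\to\infty$, its coefficients converge to those of a Laurent polynomial $g$ of degree at most $n$ with $|g|\le1$. This $g$ does not depend on $w$. Passing to the limit in (3.5) gives $e(g)\le E_n(F)$. ∎

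### 3.3 The case of Hamiltonian simulation

We take $F=F_t$ and $n\ge t$. If $|g|\le1$ and $b$ is one of the components of $g$, then (1.2) gives, for either sign,
$$
e(g)\le2\max_{S^1}|b\mp f|. \tag{3.6}
$$

*Proof of Theorem 1.1.* Propositions 3.2 and 3.3 give (1.3).

For the upper bound in (1.4), take $g=(1+2\tau_n)^{-1}\sum_{|k|\le n}J_kz^k$. Since $|J_{-k}|=J_k$ for $k>n$, we have $|g|\le1$ and $|g-f|\le4\tau_n$. Thus $e(g)\le8\tau_n$ by (3.6).

For the lower bound, let $h$ be the polynomial of Lemma 2.2 for the sequence $(J_k)_{k>n}$, and take $w=\frac12(\bar f+\bar h)$. If $g$ has degree at most $n$ and $|g|\le1$, then $\int\bar hg=0$, so $|\int wg|\le\frac12$. On the other hand, $\int wf\ge\frac12(1+\tau_n/4)$. Hence
$$
e(g)\ge\tfrac14\big((1+\tau_n/4)^2-1\big)\ge\tau_n/8.\qquad∎
$$

*Proof of Theorem 1.3.* The estimate (1.9) was proved in Section 2. The function $b$ is the first component of a vector $g$ of the form (3.3), with $\xi=|1\rangle$. By Lemma 3.1 and (3.6), the resulting circuit makes $n+2$ queries and has error at most $300\varepsilon$. ∎

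## A The asymptotic formula for the query complexity

Here we deduce Corollary 1.2 from Theorem 1.1. All implied constants are absolute. For real $y\ge t$, put
$$
\alpha(y):=\operatorname{arcosh}(y/t),\qquad\Lambda(y):=\int_t^y\alpha(y')\,dy'=y\big(\alpha(y)-\tanh\alpha(y)\big).
$$
For integers $k\ge t$, put $\mu_k:=\tanh\alpha(k)+k^{-1/3}$.

We use Olver's formula [20, (10.20.4)]. With $\zeta$ defined by $\frac23\zeta^{3/2}=\Lambda(k)/k$, it gives
$$
J_k(t)=\Big(\frac{4\zeta}{\tanh^2\alpha(k)}\Big)^{1/4}\frac{\operatorname{Ai}(k^{2/3}\zeta)}{k^{1/3}}\big(1+O(1/k)\big)
$$
as $k\to\infty$, uniformly in $0<t\le k$.

We have $\operatorname{Ai}(y)\asymp(1+y)^{-1/4}e^{-\frac23y^{3/2}}$ for $y\ge0$. Also $\zeta\asymp\tanh^2\alpha(k)$ when $\alpha(k)\le1$, and $\zeta\gtrsim1$ otherwise. It follows that
$$
J_k(t)\asymp e^{-\Lambda(k)}(k\mu_k)^{-1/2},\qquad0<t\le k. \tag{A.1}
$$
The finitely many small values of $k$ are covered as well, since for each of them both sides are comparable to $t^k$.

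**Lemma A.1.** *For integers $N\ge t+1$,*
$$
\tau_{N-1}(t)\asymp e^{-\Lambda(N)}\big(1+N\tanh^3\alpha(N)\big)^{-1/2}.
$$
*Consequently,*
$$
\log\frac1{\tau_{N-1}(t)}=\Lambda(N)+\tfrac12\log\big(1+\Lambda(N)\big)+O\big(1+\alpha(N)\big). \tag{A.2}
$$

*Proof.* By (A.1), the first claim is equivalent to $\tau_{N-1}\asymp J_N/\mu_N$. Put $m=\lceil1/\mu_N\rceil$, so that $m\le\min\{N,2N^{1/3}\}$. Recall that $\tanh^2\alpha(y)=1-t^2/y^2$.

The sequence $k\mu_k$ is increasing, so $J_k\lesssim J_Ne^{\Lambda(N)-\Lambda(k)}$ for $k\ge N$. For $y\ge N+m$,
$$
\alpha(y)\ge\max\big\{\tanh\alpha(N),\sqrt{m/(2N)}\big\}\ge\mu_N/4.
$$
Summing a geometric series gives the upper bound.

If $\mu_N\ge1/4$, the lower bound follows from $\tau_{N-1}\ge J_N$. Otherwise, for $N\le y\le N+m$,
$$
\tanh\alpha(y)\le\tanh\alpha(N)+\sqrt{2m/N}\le2\mu_N<\tfrac12.
$$
Then $\Lambda(N+m)-\Lambda(N)=O(1)$, and (A.1) gives $J_k\gtrsim J_N$ for $N\le k\le N+m$. This proves the lower bound.

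Finally, (A.2) follows from $\alpha-\tanh\alpha\asymp(1+\alpha)\tanh^3\alpha$. ∎

*Proof of Corollary 1.2.* Let $\nu=t\cosh\alpha$, so that $\Lambda(\nu)=\lambda$ and $\alpha(\nu)=\alpha$. The function $\alpha(y)$ is increasing and concave, and it vanishes at $t$. Hence $\nu-t\ge\lambda/\alpha$ and $|\alpha(\nu+\ell)-\alpha|\le\alpha|\ell|/(\nu-t)$ whenever $\nu+\ell\ge t$. Integrating,
$$
0\le\Lambda(\nu+\ell)-\lambda-\alpha\ell\le\frac{\alpha^2\ell^2}{2\lambda}. \tag{A.3}
$$
Let $B\ge16$ be a large absolute constant, and assume $\lambda\ge2B^2$. This condition fixes $\varepsilon_0$.

**The case $B^2(1+\alpha)\le\lambda$.** For each sign of $\beta$, we can choose an integer $N=\nu+\ell$ with
$$
\alpha\ell=-\tfrac12\log\lambda+\beta,\qquad B(1+\alpha)\le|\beta|\le2B(1+\alpha).
$$
Then $|\alpha\ell|\le\lambda/4$. This implies $N\ge t+1$, $\alpha(N)\le2\alpha$ and $\Lambda(N)\asymp\lambda$.

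The right-hand side of (A.3) is $O(1+\alpha)$, with a constant independent of $B$. By (A.2),
$$
\log\frac1{\tau_{N-1}(t)}=\lambda+\beta+O(1+\alpha).
$$
Take $B$ large enough. For $\beta>0$ we get $300\tau_{N-1}\le\varepsilon$, so $Q\le N+1$ by either Theorem 1.1 or Theorem 1.3. For $\beta<0$ we get $\tau_{N-1}>8\varepsilon$, so $Q\ge N$ by Theorem 1.1. These two bounds give (1.5).

**The case $B^2(1+\alpha)>\lambda$.** Here $\alpha>1$ and $\lambda<2B^2\alpha$. Both $\nu=\lambda/(\alpha-\tanh\alpha)$ and $\alpha^{-1}\log\lambda$ are therefore bounded, and it suffices to show that $Q=O(1)$.

For $N=\lceil\nu+B\rceil$, inequality (A.3) gives $\Lambda(N)\ge\lambda+B$. By Lemma A.1, $300\tau_{N-1}\le\varepsilon$ when $B$ is large. Thus $Q\le N+1=O(1)$. ∎
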